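\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\rk}{\operatorname{rank}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Euler Characteristics of Families of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a smooth variety of dimension $m$ with a finite (or affine and
quasi-finite) map to the moduli space $\M_g^n$ of $n$-pointed curves of genus
$g$, where $n\geq1$. Let $\psi$ be a cotangent line class. We prove that
$(-1)^m\chi(B)\geq C^{-m}\,m!\int_B\psi^m$ for an absolute constant $C$. Up to
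the value of $C$, this is sharp for every $\M_g^n$. If the family has a level
structure, or extends to a complete family of stable curves, it follows that
$|\chi(B)|\geq m!/C^m$, whatever the genus.
\end{abstract}

\section{Introduction}

The orbifold Euler characteristic of the moduli space of smooth $n$-pointed
complex curves of genus $g$ is given by the formula of Harer and Zagier
\cite{HZ}:
\begin{equation}\label{hz}
\chi(\M_g^n)=(-1)^n\frac{(2g-1)B_{2g}}{(2g)!}\,(2g+n-3)!.
\end{equation}
The last factorial shows that $\M_g^n$ has an enormous amount of cohomology.
Many families met in practice, such as those defined by special linear
series, sweep out only a subvariety of $\M_g^n$, and in general no formula
like \eqref{hz} is available for them. In this paper we show that the
factorial is nevertheless always present. It depends on the number of moduli
of the family, and not on the genus.

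\paragraph{Related work.}
Bini and Harer \cite{BH} used \eqref{hz} to calculate the orbifold and
ordinary Euler characteristics of the compactification $\Mb_g^n$. McMullen
\cite{Mc} explained the sign in \eqref{hz} by means of Gromov's theory of
K\"ahler hyperbolic manifolds \cite{Gr}. Arapura and Patel \cite{AP} proved
that every perverse sheaf on $\M_g^n$ has nonnegative Euler characteristic;
see also \cite{AW,AMP}. This gives $(-1)^m\chi(B)\geq0$ for the families
considered here, and it is the closest earlier result known to us. For
perverse sheaves on ball quotients, there are lower bounds in terms of the
systole \cite{AM}.

\paragraph{Results.}
Let $B$ be the $m$-dimensional base of a family of smooth pointed curves whose
moduli map is quasi-finite and affine. Let $d(B)$ be the top
self-intersection of a cotangent line class on a compactification of $B$, and
let $\Vol(B)$ be the volume of $B$ in the Teichm\"uller metric. Theorems
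\ref{psi} and \ref{euler} state that
\begin{equation}\label{chain}
(-1)^m\chi(B)\ \geq\ 2\Vol(B)\ \geq\ \frac{2\,m!}{C^m}\,d(B)\ >\ 0,
\end{equation}
where $C$ is independent of $g$, $n$, $m$ and $B$. The first inequality is an
equality for Teichm\"uller curves. For every $B=\M_g^n$ one has
$|\chi(B)|\leq2\,m!\,d(B)$. Thus the Harer--Zagier numbers are extremal for
\eqref{chain}, up to the exponential factor.

If the family extends to a family of stable curves over a complete variety,
then $d(B)$ is an integer, and so
\[
|\chi(B)|\geq m!/C^m
\]
(Theorem \ref{factorial}). Since $|\chi(\M_0^{m+3})|=m!$, this determines, up
to an exponential factor, the least Euler characteristic of such a family with
$m$ moduli, over all genera at once. We do not find the best constant $C$, and
for curves without marked points we lose a factor $2g-2$.

The second inequality in \eqref{chain} is pointwise. Measured against the
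Teichm\"uller norm, the $j$-th eigenvalue of the curvature of a cotangent line
is $O(j^{-2})$. The first inequality is proved with $L^2$-methods. We extend
Gromov's vanishing theorem to singular, noncompact varieties over moduli
space, using the hard Lefschetz theorem and L\"uck's approximation theorem. We
then construct holomorphic forms from Krushkal's Green function \cite{Kr},
following the estimate of B{\l}ocki and Zwonek \cite{BZ} for the Bergman
kernel.

\paragraph{Outline.}
Section \ref{sec:fam} defines the three invariants in \eqref{chain}. Section
\ref{sec:psi} proves the second inequality, and Section \ref{sec:euler} the
first. Section \ref{sec:growth} derives the consequences and compares them
with \eqref{hz}.

\section{The Invariants of a Family of Curves}\label{sec:fam}

In this section we fix notation, and we replace a family of pointed curves by
a family of branched covers. We work over $\mathbb C$ and regard $\M_g^n$ as a
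stack. Unless stated otherwise, $n\geq1$ and $2g-2+n>0$.

\begin{definition}\label{nondeg}
A nondegenerate family with $m$ moduli is a quasi-finite affine morphism
$f\colon B\to\M_g^n$, where $B$ is a connected normal Deligne--Mumford stack
of dimension $m\geq1$.
\end{definition}

Every finite morphism qualifies, in particular the normalization of a closed
subvariety. So does every quasi-finite morphism from an affine variety. Some
condition of this kind is needed, since deleting points from $B$ changes its
Euler characteristic. We attach three numbers to a nondegenerate family.

\begin{itemize}
\item[I)] $\chi(B)$ is the orbifold Euler characteristic. It is the Euler
characteristic of a variety which is a finite \'etale cover of $B$, divided by
the degree of the cover. If $B$ is singular, we compute it with intersection
cohomology $IH^*$. For a smooth variety it is the ordinary Euler
characteristic.

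\item[II)] $d(B)=\deg(f)\int_{\overline{f(B)}}\psi^m$. Here $\psi$ is the
class of the cotangent line at the first marked point, the closure is taken in
$\Mb_g^n$, and $\deg(f)$ is the degree of $f$ onto its image.

\item[III)] The Teichm\"uller norm $\|u\|$ of a tangent vector to $\M_g^n$ is
the least $L^\infty$-norm of a Beltrami differential representing $u$. On the
dense open set where $B$ is smooth and $f$ is an immersion, let
$I_b\subset T_bB$ be the unit ball of this norm. Let $\mu_T$ be the volume
form which gives each $I_b$ volume one. We set $\Vol(B)=\int_B\mu_T$.
\end{itemize}

All three are multiplied by the degree on passing to a finite \'etale cover.
Write $\mathcal T_h$ for the Teichm\"uller space of closed surfaces of genus
$h$.

\begin{lemma}\label{cover}
After replacing $B$ by a finite \'etale cover, we may assume that $B$ is a
quasi-projective variety and that the following hold, for some $h\geq2$ and
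some subgroup $\Gamma$ of finite index in the level three mapping class group
of genus $h$.
\begin{itemize}
\item[i)] $X=\mathcal T_h/\Gamma$ has a smooth projective compactification
$\overline X$ with normal crossing boundary. The local fundamental groups
$\mathbb Z^r$ at the boundary inject into $\Gamma$.
\item[ii)] There is a quasi-finite affine map $f'\colon B\to X$ which induces
the same Teichm\"uller norm as $f$.
\item[iii)] The corresponding family of genus $h$ curves has an involution,
nontrivial on every fiber, and a section $p$ fixed by it.
\item[iv)] This family extends to a stable curve over a projective
compactification $\overline B$, and $p$ extends to a section through smooth
points. If $\omega$ is the relative dualizing sheaf, then
$d(B)=2^m\int_{\overline B}c_1(p^*\omega)^m$.
\end{itemize}
\end{lemma}

\begin{proof}
Give the marked points the orbifold orders $2,7,\ldots,7$. The resulting
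orbifold is hyperbolic. Hence it has a Galois cover by a closed surface of
some genus $h\geq2$, with finite group $H$. Let $\overline{\mathcal H}$ be the
stack of admissible $H$-covers of this type \cite{ACV}, together with a point
$p$ over the first marked point. It is proper over $\Mb_g^n$, and the open
part $\mathcal H$ of smooth covers is \'etale over $\M_g^n$. Every component
of a stable pointed curve, with its nodes removed, is also hyperbolic for
these orders. So the covering curves are stable, and we get a finite map
$\overline{\mathcal H}\to\Mb_h$.

For $\overline X$ take Looijenga's smooth cover of $\Mb_h$ defined by Prym
level six structures \cite{Lo}. Its local groups are generated by powers of
Dehn twists about disjoint curves, which gives i). Replace $B$ by a component
of $B\times_{\M_g^n}\mathcal H\times_{\M_h}X$. The two norms in ii) agree, as
one sees by lifting Beltrami differentials and by averaging them over $H$. The
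stabilizer of $p$ in $H$ gives iii). Finally, choose $\overline B$ so that it
maps to the projective scheme
$\overline{\mathcal H}\times_{\Mb_h}\overline X$. The ramification index at
$p$ is two, so $\psi$ pulls back to $2c_1(p^*\omega)$.
\end{proof}

\section{The Teichm\"uller Volume and the Class $\psi$}\label{sec:psi}

In this section we prove the following estimate, which is the source of the
factorial.

\begin{theorem}\label{psi}
There is an absolute constant $C$ such that every nondegenerate family with
$m$ moduli satisfies
\[
0<d(B)\leq\frac{C^m}{m!}\Vol(B).
\]
\end{theorem}

We begin with some linear algebra.

\begin{lemma}\label{det}
Let $V$ be a complex normed space of dimension $m$, and let $\mu$ be the
volume form giving its unit ball volume one. Let $\ell_0,\ell_1,\ldots$ be
linear forms on $V$ such that
\begin{equation}\label{tail}
\sum_{k\geq j}|\ell_k(u)|^2\leq\frac{A}{j+1}\|u\|^2
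\qquad(j\geq0,\ u\in V).
\end{equation}
Then $\theta=\frac{i}{2\pi}\sum_k\ell_k\wedge\overline{\ell_k}$ satisfies
$\theta^m\leq\dfrac{(4eA)^m}{m!}\,\mu$.
\end{lemma}

\begin{proof}
Let $u$ be uniformly distributed in the unit ball $I$. Choose linear
coordinates in which $\mathbb E[u_a\overline{u_b}]=\delta_{ab}$, and let
$|I|$ be the Lebesgue measure of $I$. By Jensen's inequality,
\[
\pi^m\geq\int_Ie^{-|u|^2}\geq e^{-m}|I| .
\]

Let $q_j$ be the Hermitian form $\sum_{k\geq j}|\ell_k|^2$. Its trace is
$\mathbb E[q_j(u)]\leq A/(j+1)$. So its $l$-th largest eigenvalue is at most
$A/(l(j+1))$. Since $q_0-q_j$ has rank at most $j$, the same bound holds for
the $(j+l)$-th eigenvalue of $q_0$. Taking $j=\lfloor r/2\rfloor$ and
$l=\lceil r/2\rceil$, we see that the $r$-th eigenvalue of $q_0$ is at most
$4A/r^2$. Hence $\det q_0\leq(4A)^m/(m!)^2$, and
\[
\theta^m=m!\,\pi^{-m}\det(q_0)\,|I|\,\mu\leq\frac{(4eA)^m}{m!}\,\mu .
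\qedhere
\]
\end{proof}

The hyperbolic metrics on the fibers of a family of smooth curves of genus $h$
define a metric on $\omega$. We recall its curvature, due to Wolpert
\cite{Wo1}; see also \cite{Sc}. Call a tangent vector of the total space
\emph{horizontal} if it is orthogonal to the fiber for the curvature form. Let
$u$ be a tangent vector of the base, and let $\nu_u$ be the harmonic Beltrami
differential representing it. On the horizontal lift of $u$ at a point $x$ of
the fiber, the curvature takes the value
\begin{equation}\label{curv}
q_x(u)=2(2-\Delta)^{-1}\bigl(|\nu_u|^2\bigr)(x),
\end{equation}
where $\Delta\leq0$ is the Laplacian of the fiber.

\begin{lemma}\label{decay}
There is an absolute constant $A$ such that, for every closed hyperbolic
surface and every point $x$ on it, $q_x=\sum_k|\ell_k|^2$ for linear forms
$\ell_k$ satisfying \eqref{tail} with respect to the Teichm\"uller norm.
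Moreover, $q_x$ is positive definite.
\end{lemma}

\begin{proof}
Uniformize the surface by the unit disc, with $0$ over $x$. Then
\[
\nu_u(z)=(1-|z|^2)^2\sum_{k\geq0}a_k(u)\,\overline z^{\,k},
\]
where the $a_k$ are linear in $u$. Let $\nu$ be any Beltrami differential
representing $u$. The projection onto harmonic differentials gives
$\nu_u(0)=\frac3\pi\int_{|z|<1}\nu$, with Lebesgue measure. Since any point
can be moved to the origin, $|\nu_u|\leq3\|u\|$ everywhere. Averaging
$|\nu_u|^2$ over the circle $|z|^2=t$, we get
\[
(1-t)^4\sum_k|a_k|^2t^k\leq9\|u\|^2 .
\]
With $t=1-1/N$ and $N\geq2$, this yields
\begin{equation}\label{partial}
\sum_{k<N}|a_k(u)|^2\leq36N^4\|u\|^2 .
\end{equation}

On the disc, the kernel of $2(2-\Delta)^{-1}$ is $\pi^{-1}Q_1(\cosh\rho)$,
where $\rho$ is the hyperbolic distance and $Q_1$ is the Legendre function of
the second kind. Centered at $0$, it is positive and radial. It has a
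logarithmic singularity at $0$, and it is $O((1-|z|^2)^2)$ at the boundary. By
rotational symmetry, $q_x=\sum_kw_k|a_k|^2$, where
\[
0<w_k\leq A_1\int_0^1\Bigl(1+\log\frac1t\Bigr)t^k(1-t)^4\,dt
\leq\frac{A_2}{(k+1)^5}
\]
with absolute constants $A_1,A_2$. Put $\ell_k=\sqrt{w_k}\,a_k$. By
\eqref{partial}, the terms with $N\leq k+1<2N$ contribute at most
$576A_2\|u\|^2/N$. Summing over $N=2^r(j+1)$, $r\geq0$, gives \eqref{tail}.
\end{proof}

The form $q_x$ is closely related to the Velling--Kirillov metric on the
universal Teichm\"uller curve; compare \cite{TT}.

\begin{proof}[Proof of Theorem \ref{psi}]
We use Lemma \ref{cover}. The involution preserves the curvature form of
$\omega$. Along $p$, it acts by $-1$ on the vertical tangent line and
trivially on the tangent space of the section. Hence $p$ is horizontal.
Therefore the Chern form $\theta$ of $p^*\omega$ is the form attached in Lemma
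\ref{det} to \eqref{curv}, with $x=p(b)$. By Lemmas \ref{det} and
\ref{decay},
\[
0<\theta^m\leq\frac{(4eA)^m}{m!}\,\mu_T
\]
on a dense Zariski open subset of $B$.

In a family of stable curves, the hyperbolic metric is continuous away from
the nodes \cite{Wo2}. So the metric on $p^*\omega$ is continuous on
$\overline B$. On a resolution of $\overline B$, its local potentials are
continuous, and plurisubharmonic off a divisor. They are therefore
plurisubharmonic. By Bedford--Taylor theory, their Monge--Amp\`ere measure
gives no mass to divisors, and its total mass is
$\int_{\overline B}c_1(p^*\omega)^m$. Thus $d(B)=2^m\int_B\theta^m$, and the
theorem holds with $C=8eA$.
\end{proof}

\section{The Euler Characteristic and the Teichm\"uller Volume}
\label{sec:euler}

\begin{theorem}\label{euler}
Every nondegenerate family with $m$ moduli satisfies
\[
(-1)^m\chi(B)\geq2\Vol(B).
\]
\end{theorem}

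For $m=1$ this follows from Royden's theorem that the Teichm\"uller metric is
the Kobayashi metric, together with the Gauss--Bonnet formula. On a
Teichm\"uller curve the metric has curvature $-4$ and $\mu_T$ is the area form
divided by $\pi$, so equality holds.

The proof has three steps. Let $X$ and $\Gamma$ be as in Lemma \ref{cover},
and let $W$ be a normal irreducible variety of dimension $m$ with a
\emph{finite} map to $X$. In Section \ref{sec:l2} we show that
$(-1)^m\chi(W)$ is the middle $\ell^2$-Betti number of $W$. In Section
\ref{sec:forms} we bound this number from below. In Section \ref{sec:proof} we
pass from $W$ to $B$.

Let $\lambda$ denote the determinant of the Hodge bundle, and also its Chern
class. The period map of $W$ is quasi-finite. By Zariski's main theorem, $W$
is open in a normal projective variety $W^*$ which is finite over the Satake
compactification of the level three Siegel modular variety. The line bundle
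$\lambda$ is ample on $W^*$.

\subsection{The $\ell^2$-Betti Numbers of $W$}\label{sec:l2}

Every $\Q[\Gamma]$-module defines a local system on $X$. Let $F$ be a
constructible complex of $\Q$-vector spaces on $X$. By means of a finite
triangulation of $\overline X$ adapted to $F$ and to the boundary, we can
represent
\[
R\Gamma_c(X,F\otimes\Q[\Gamma])\quad\text{and}\quad
R\Gamma(X,F\otimes\Q[\Gamma])
\]
by finite complexes of finitely generated free $\Q[\Gamma]$-modules. Tensoring
these with a module computes cohomology with coefficients in that module.

For the module $\ell^2=\ell^2(\Gamma)$ we get complexes of Hilbert
$\Gamma$-modules. Their $\ell^2$-Betti numbers are the von Neumann dimensions
of their reduced cohomology groups \cite{Lu2}. The $\ell^2$-rank of a chain
map, in a given degree, is the dimension of the closure of its image in
reduced cohomology.

The group $\Gamma$ is residually finite \cite{Gro}. Fix a decreasing sequence
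of normal subgroups $\Gamma_j$ of finite index with trivial intersection. By
L\"uck's theorem \cite{Lu1}, the Betti numbers with coefficients in
$\Q[\Gamma/\Gamma_j]$, divided by $[\Gamma:\Gamma_j]$, converge to the
$\ell^2$-Betti numbers. The same holds for the ranks of a chain map on
cohomology. Indeed, these are determined by the Betti numbers of its source,
its target and its cone.

\begin{lemma}\label{boundary}
The cone of
$R\Gamma_c(X,F\otimes\Q[\Gamma])\to R\Gamma(X,F\otimes\Q[\Gamma])$ has
vanishing $\ell^2$-Betti numbers.
\end{lemma}

\begin{proof}
Let $\iota\colon X\to\overline X$ be the inclusion. The cone is the cohomology
of the boundary with coefficients in $R\iota_*(F\otimes\Q[\Gamma])$. It is
built from shifts of stalks of this complex by finitely many extensions, one
for each simplex. So it suffices to treat a stalk.

At a boundary point, let $z_1\cdots z_r=0$ be an equation of the boundary, and
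let $\Lambda=\mathbb Z^r\subset\Gamma$ be the local group. The stalk is
induced from a perfect complex $K$ over $\Q[\Lambda]$. Specialize $K$ at the
character sending each standard generator of $\Lambda$ to $a\in\Q^*$. By the
Wang sequence, the result is, up to a shift, the cone of $aT-1$. Here $T$ is
the monodromy on the stalk of the nearby cycles of $F$ along $z_1\cdots z_r$.
This cone is acyclic for all but finitely many $a$. Hence $K$ is acyclic over
the fraction field of $\Q[\Lambda]$. For a free abelian group, the
$\ell^2$-Betti numbers are the Betti numbers over this field, and they are
unchanged by induction to $\Gamma$ \cite{Lu2}.
\end{proof}

Now let $F$ be the direct image of the intersection complex of $W$. Write
$b_i^{(2)}$ for the dimension of the reduced group $IH^i(W;\ell^2)$,
$0\leq i\leq2m$. The next proof is a topological form of Gromov's argument
\cite{Gr}.

\begin{proposition}\label{singer}
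We have $b_i^{(2)}=0$ for $i\neq m$. Hence $(-1)^m\chi(W)=b_m^{(2)}$.
\end{proposition}

\begin{proof}
Let $W_j\to W$ be the cover defined by $\Gamma_j$, and let $i>0$. The map
$IH_c^{m-i}(W_j)\to IH^{m-i}(W_j)$ factors through $IH^{m-i}(W_j^*)$. On the
latter group, $\lambda^i$ is injective by the hard Lefschetz theorem
\cite{BBD}. Therefore
\[
\rk\bigl(IH_c^{m-i}(W_j)\to IH^{m-i}(W_j)\bigr)\leq
\rk\bigl(\lambda^i\colon IH_c^{m-i}(W_j)\to IH_c^{m+i}(W_j)\bigr).
\]
Divide by $[\Gamma:\Gamma_j]$ and let $j\to\infty$. By Lemma \ref{boundary},
the left side tends to $b_{m-i}^{(2)}$. The right side tends to the
$\ell^2$-rank of $\lambda^i$.

We claim that $\lambda$ acts as zero on $IH_c^*(W;\ell^2)$. A nonzero multiple
of $\lambda\in H^2(\Gamma;\Q)$ is represented by Meyer's signature cocycle
$\sigma$, which is bounded \cite{Me}. With coefficients in
$\ell^\infty(\Gamma)$, this cocycle is the coboundary of
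$\gamma\mapsto\sigma(\,\cdot\,,\gamma)$. Cup product with $\lambda$ agrees
with cup product with its image in $H^2(X;\ell^\infty(\Gamma))$, through the
equivariant multiplication $\ell^\infty\otimes\ell^2\to\ell^2$. This proves
the claim.

Thus $b_{m-i}^{(2)}=0$. Poincar\'e duality on the $W_j$ and Lemma
\ref{boundary} give $b_{m+i}^{(2)}=b_{m-i}^{(2)}$.
\end{proof}

\subsection{Holomorphic Forms With Decay at Infinity}\label{sec:forms}

Choose a nonzero section $s$ of some power $\lambda^k$, $k>0$, on $W^*$. We
require that it vanish on $W^*\setminus W$, on the singular locus of $W$, and
wherever $W\to X$ is not an immersion. Then $U=\{s\neq0\}$ is smooth and
affine. Its $\Gamma$-cover $\widetilde U=U\times_X\mathcal T_h$ is Stein, and
is immersed in $\mathcal T_h$.

Let $\|s\|$ be the Hodge norm of $s$. For an $m$-form $\alpha$ put
$|\alpha|^2=i^{m^2}\alpha\wedge\overline\alpha$. For $\varepsilon>0$, consider
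the Hilbert $\Gamma$-module
\[
\mathcal E_\varepsilon=\Bigl\{\alpha\in H^0(\widetilde U,\Omega^m):
\int_{\widetilde U}|\alpha|^2\,\|s\|^{-2\varepsilon}<\infty\Bigr\}.
\]
The purpose of the weight is to make Stokes' theorem applicable.

\begin{lemma}\label{inject}
We have $2\dim_\Gamma\mathcal E_\varepsilon\leq b_m^{(2)}$.
\end{lemma}

\begin{proof}
Let $Y\to W^*$ be a resolution which is an isomorphism over $U$, and such that
$D=Y\setminus U$ has normal crossings. Near a point of $D$, take coordinates
in which $D=\{z_1\cdots z_r=0\}$. On $U$ we use the logarithmic coordinates
$(\log z_1,\ldots,\log z_r,z_{r+1},\ldots,z_m)$.

Let $\mathcal A^\bullet$ be the following complex of sheaves on $Y$. Its
sections are smooth forms on $U$ with values in the flat unitary bundle
$\ell^2$. We require that, locally along $D$, their coefficients in
logarithmic coordinates and all derivatives of these be
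$O(|z_1\cdots z_r|^\delta)$ for some $\delta>0$.

The complex $\mathcal A^\bullet$ is acyclic at points of $D$. Indeed, let
$\phi_t$ be the flow which multiplies $z_1,\ldots,z_r$ by $e^{-t}$, and let
$\xi$ be its generator. The flow is a translation in logarithmic coordinates,
and parallel transport is unitary. So the integral
$-\int_0^\infty\phi_t^*(\iota_\xi\eta)\,dt$ converges and defines a
contracting homotopy. It follows that $\mathcal A^\bullet$ is quasi-isomorphic
to its subcomplex of forms which vanish near $D$. Both complexes are fine.
Hence every closed global section $\alpha$ of $\mathcal A^m$ can be written as
\begin{equation}\label{compact}
\alpha=\alpha_c+d\beta,
\end{equation}
where $\alpha_c$ has compact support in $U$ and $\beta$ is a global section of
$\mathcal A^{m-1}$.

The section $s$ vanishes on $D$, and the Hodge metric has at most logarithmic
growth \cite{Mu}. So $\|s\|=O(|z_1\cdots z_r|^{1/2})$. Regard
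$\alpha\in\mathcal E_\varepsilon$ as an $\ell^2$-valued holomorphic form on
$U$. Cauchy's estimates, on polydiscs of fixed radius in logarithmic
coordinates, show that $\alpha$ is a section of $\mathcal A^m$. It is closed,
and the same holds for $\overline\alpha$. We obtain a bounded equivariant map
from $\mathcal E_\varepsilon\oplus\overline{\mathcal E_\varepsilon}$ to the
reduced group $H^m(U;\ell^2)$.

This map is injective. Suppose that $\eta=\alpha+\overline{\alpha'}$ has
trivial reduced class. Then it pairs to zero with the compactly supported
class $\alpha_c$. By \eqref{compact}, Stokes' theorem and comparison of types,
\[
0=\int_{\widetilde U}\alpha_c\wedge\overline\eta
=\int_{\widetilde U}\alpha\wedge\overline\eta
=\int_{\widetilde U}\alpha\wedge\overline\alpha .
\]
So $\alpha=0$, and likewise $\alpha'=0$.

By \eqref{compact}, the image of our map lies in the image of
$H_c^m(U;\ell^2)$. Since $U$ is smooth and open in $W$, the map
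$H_c^m(U;\ell^2)\to H^m(U;\ell^2)$ factors through $IH^m(W;\ell^2)$. Its
$\ell^2$-rank is thus at most $b_m^{(2)}$.
\end{proof}

To construct elements of $\mathcal E_\varepsilon$ we use two known results.
Let $d_T=\frac12\log K$ be the Teichm\"uller distance, where $K$ is the least
quasiconformal dilatation.

\begin{theorem}[\cite{Kr}; see also \cite{Mi}]\label{green}
For each $x\in\mathcal T_h$, the function $\log\tanh d_T(x,\cdot)$ is
plurisubharmonic.
\end{theorem}

\begin{theorem}[\cite{GZ,GY}]\label{extension}
Let $\Omega$ be a Stein manifold of dimension $m$, and let $z$ be local
coordinates centered at $x\in\Omega$. Let $\Psi<0$ be plurisubharmonic, with
$\Psi=m\log|z|^2+O(1)$ near $x$. Let $\varphi$ be pluriharmonic, with
$\varphi(x)=0$. Let $c\colon(0,\infty)\to[1,\infty)$ be smooth and decreasing
with limit $1$, and suppose that $J=\int_0^\infty c(t)e^{-t}dt$ is finite.
Then there is a holomorphic $m$-form $\alpha$ on $\Omega$ with
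$\alpha(x)=dz=dz_1\wedge\cdots\wedge dz_m$ and
\[
\int_\Omega|\alpha|^2c(-\Psi)e^{-\varphi}\leq
J\,\liminf_{t\to\infty}\ e^t\!\int_{\Omega_t}|dz|^2,
\]
where $\Omega_t$ is the component of $\{\Psi<-t\}$ containing $x$.
\end{theorem}

This is a form of the optimal $L^2$ extension theorem of Guan and Zhou. By
\cite{GY}, the least such integral over $\{\Psi<-t\}$ is a concave function of
$\int_t^\infty c(l)e^{-l}dl$. The statement follows by testing with the form
equal to $dz$ on $\Omega_t$ and to zero on the other components.

\begin{lemma}\label{bergman}
We have
$\liminf_{\varepsilon\to0}\dim_\Gamma\mathcal E_\varepsilon\geq\int_U\mu_T$.
\end{lemma}

\begin{proof}
Put $w=\|s\|^{-2\varepsilon}$. The dimension of $\mathcal E_\varepsilon$ is
the integral over $U$ of its Bergman density \cite{At}:
\[
\kappa_\varepsilon(x)=\sup_{\alpha\neq0}\
\frac{|\alpha(x)|^2\,w(x)}{\int_{\widetilde U}|\alpha|^2\,w}.
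\]
Fix $x\in\widetilde U$, and let $\Omega$ be its component. Set
$\Psi=2m\log\tanh d_T(x,\cdot)$, pulled back to $\Omega$. It is negative, and
plurisubharmonic by Theorem \ref{green}. The distance $d_T$ comes from the
continuous Teichm\"uller norm, and $\Omega$ is immersed in $\mathcal T_h$.
Hence $\Psi$ has the required pole, and $\Omega_t$ is asymptotic to
$e^{-t/2m}I_x$. Thus
\begin{equation}\label{ball}
\lim_{t\to\infty}e^t\int_{\Omega_t}|dz|^2=\int_{I_x}|dz|^2 .
\end{equation}

Let $\tau$ be the period matrix. On $\Omega$ we have
$\|s\|^2=|S|^2(\det\operatorname{Im}\tau)^k$, where $S$ is a nowhere vanishing
holomorphic function. A $K$-quasiconformal map changes the squared Hodge norm
of a real cohomology class by a factor at most $K$. The matrix
$(\operatorname{Im}\tau)^{-1}$ is the Gram matrix of this norm on $h$ fixed
classes. So for $y\in\Omega$,
\[
\det\operatorname{Im}\tau(y)\geq K^{-h}\det\operatorname{Im}\tau(x),
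\qquad K=e^{2d_T(x,y)}=\coth\frac{-\Psi(y)}{4m}.
\]
This says that $w\leq w(x)\,c(-\Psi)e^{-\varphi}$, where
\[
\varphi=2\varepsilon\log|S/S(x)|,\qquad
c(t)=\Bigl(\coth\frac{t}{4m}\Bigr)^{\varepsilon kh}.
\]
The integral $J_\varepsilon=\int_0^\infty c(t)e^{-t}dt$ does not depend on
$x$. It is finite when $\varepsilon kh<1$, and it tends to $1$ as
$\varepsilon\to0$. Theorem \ref{extension} and \eqref{ball} now give
\[
\kappa_\varepsilon(x)\geq\frac{|dz|^2}{J_\varepsilon\int_{I_x}|dz|^2}
=\frac{\mu_T(x)}{J_\varepsilon}.
\]
It remains to integrate over $U$ and let $\varepsilon\to0$.
\end{proof}

\subsection{The Proof of Theorem \ref{euler}}\label{sec:proof}

We use Lemma \ref{cover}. By Zariski's main theorem, $f'$ factors as a dense
open immersion $j\colon B\to W$ followed by a finite map $W\to X$, with $W$
normal. Proposition \ref{singer} and Lemmas \ref{inject} and \ref{bergman}
give
\[
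(-1)^m\chi(W)=b_m^{(2)}\geq2\int_U\mu_T=2\Vol(B).
\]
Since $f'$ is affine, so is $j$. Hence $Rj_*IC_B$ is a perverse sheaf, and it
contains $IC_W$ \cite{BBD}. Let $P$ be the quotient. Then
\[
(-1)^m\chi(B)=(-1)^m\chi(W)+\chi(W,P).
\]
The direct image of $P$ under the finite map $W\to\M_h$ is perverse. By the
theorem of Arapura and Patel \cite{AP}, its Euler characteristic is
nonnegative. This completes the proof. \qed

\section{The Growth of the Euler Characteristic}\label{sec:growth}

Theorems \ref{psi} and \ref{euler} prove \eqref{chain}. In this section $C$ is
the constant of Theorem \ref{psi}.

\subsection{Families With a Stable Extension}

We say that a family over a variety $B$ has a \emph{stable extension} if it
extends to a family of stable curves over some complete variety containing $B$
as a dense open set. This is automatic if $B$ is complete, or if $g=0$. It
also holds if the family has a level $\ell$ structure with $\ell\geq3$,
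because the normalization of $\Mb_g^n$ in the level $\ell$ cover is a
projective scheme \cite{De}.

\begin{theorem}\label{factorial}
Let $B$ be a variety of dimension $m$ carrying a nondegenerate family of
$n$-pointed curves of genus $g$ which has a stable extension.
\begin{itemize}
\item[i)] If $n\geq1$, then $(-1)^m\chi(B)\geq m!/C^m$.
\item[ii)] If $n=0$ and $g\geq2$, then
$(-1)^m\chi(B)\geq\dfrac{(m+1)!}{(2g-2)\,C^{m+1}}$.
\end{itemize}
In particular, the sum of the (intersection) Betti numbers of $B$ satisfies
the same bounds.
\end{theorem}

\begin{proof}
i) The number $d(B)$ is the top self-intersection of a line bundle on a
complete variety. So it is an integer, and it is positive by Theorem
\ref{psi}. Now apply \eqref{chain}.

ii) The total space of the family maps to $\M_g^1$. This is a nondegenerate
family with $m+1$ moduli. It has a stable extension, because $\Mb_g^1$ is the
universal curve over $\Mb_g$. The Euler characteristic of its base is
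$(2-2g)\chi(B)$, and i) applies.
\end{proof}

By passing to the level three cover, we see that \emph{every} nondegenerate
family of pointed curves satisfies
\[
(-1)^m\chi(B)\geq\frac{m!}{|Sp_{2g}(\mathbb F_3)|\,C^m}.
\]
For proper moduli maps, one can also allow fibers of positive dimension.

\begin{corollary}
Let $B$ be a smooth connected variety with a proper map to the level $\ell$
cover of $\M_g^n$, where $\ell\geq3$ and $n\geq1$. If the image has dimension
$m\geq1$, then $\dim H^*(B;\Q)\geq m!/C^m$.
\end{corollary}

\begin{proof}
By the decomposition theorem \cite{BBD}, the intersection cohomology of the
image is a direct summand of $H^*(B;\Q)$. Apply Theorem \ref{factorial} to the
normalization of the image.
\end{proof}

\begin{corollary}
Suppose that the complement of $N$ hyperplanes in $\mathbb P^m$ carries a
nondegenerate family of pointed curves, of any genus, with a stable extension.
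Then $N\geq m^2/(e^2C)$.
\end{corollary}

\begin{proof}
The Euler characteristic of the complement is, up to sign, the beta invariant
of the arrangement. This is at most $\binom{N-2}{m}\leq N^m/m!$. Hence
$N^m\geq(m!)^2/C^m$.
\end{proof}

The order $m^2$ is attained by $\M_0^{m+3}$, which is the complement of
$\binom{m+2}{2}$ hyperplanes.

\subsection{The Case $B=\M_g^n$}

Let $n\geq1$ and $m=3g-3+n$. The Witten--Kontsevich theorem \cite{Ko} and the
string equation give $d(\M_g^n)=1/(24^gg!)$. By \eqref{hz},
\[
R_g^n:=\frac{m!\;d(\M_g^n)}{|\chi(\M_g^n)|}
=\binom mg\frac{(2g)!}{24^g\,|(2g-1)B_{2g}|}.
\]
This equals $1$ for $g=0$ and $n/2$ for $g=1$. For $g\geq2$ it exceeds $1$,
since $\binom mg\geq2g-1$ and
\[
\frac{(2g)!}{24^g|B_{2g}|}=\frac{(\pi^2/6)^g}{2\zeta(2g)}>1.
\]
Together with \eqref{chain}, this proves the following.

\begin{proposition}
For all $g\geq0$ and $n\geq1$ with $m=3g-3+n\geq1$,
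\[
\frac1{C^m}\cdot\frac{m!}{24^gg!}\ \leq\ \Vol(\M_g^n)\ \leq\
\frac{|\chi(\M_g^n)|}2\ \leq\ \frac{m!}{24^gg!}.
\]
\end{proposition}

Thus both inequalities in \eqref{chain} are sharp for every $\M_g^n$, up to a
factor exponential in the dimension. Table 1 gives some values for $n=1$.

\begin{center}
\begin{tabular}{r|c|c|c|c|}
$g$ & $1$ & $2$ & $3$ & $4$\\ \hline
$m$ & $1$ & $4$ & $7$ & $10$\\ \hline
$|\chi(\M_g^1)|$ & $1/12$ & $1/120$ & $1/252$ & $1/240$\\ \hline
$m!\,d(\M_g^1)$ & $1/24$ & $1/48$ & $35/576$ & $175/384$\\ \hline
$(R_g^1)^{1/m}$ & $0.50$ & $1.26$ & $1.48$ & $1.60$\\ \hline
\end{tabular}

\medskip
{\sc Table 1: The Euler characteristic and the $\psi$-degree of $\M_g^1$}
\end{center}

\begin{remark}
By Stirling's formula, the last row tends to $(9\pi^2/8)^{1/3}=2.23\ldots$ as
$g\to\infty$. So \eqref{chain} cannot hold with a smaller constant $C$. We do
not know the best constant, nor whether the factor $2g-2$ in Theorem
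\ref{factorial} ii) can be removed.
\end{remark}

\end{document}
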